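\documentclass{amsart}

\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Wr}{\mathsf{w}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dip}{\upsilon}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title[Least squares and strings of Stieltjes type]{Least squares approximation of the Cauchy kernel and generalized indefinite strings of Stieltjes type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Continued fractions, orthogonal polynomials, generalized indefinite strings}
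\subjclass[2020]{Primary 30B70, 34A55; Secondary 42C05, 34B20}

\begin{abstract}
 We give a short proof of Eckhardt's theorem that finiteness of moments is equivalent to a continued fraction expansion and to discreteness of a generalized indefinite string near its left endpoint, including all explicit formulas.
 The proof needs neither the Hamburger--Nevanlinna theorem nor the inverse spectral theorem of de Branges.
\end{abstract}

\maketitle

\section*{Introduction}

 The masses of a discrete Krein string and the distances between them are the coefficients of a Stieltjes continued fraction \cite{kakr74, st94}, and Krein and Langer \cite{krla79} extended this correspondence to strings with masses of either sign and dipoles.
 Eckhardt \cite{ec20} proved that the spectral measure of a generalized indefinite string has moments up to a given even order exactly when the Weyl--Titchmarsh function begins with sufficiently many terms of such a fraction, or equivalently, when the string begins with sufficiently many masses and dipoles, and he expressed these through Hankel determinants.
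 His proof obtains the formulas for rational functions as a singular limit of those of Stieltjes, carries asymptotic expansions through the fraction by means of the Hamburger--Nevanlinna theorem, and compares a general function with a rational one.
 The passage to strings then rests on the solution of the inverse problem in \cite{ecko16}, and thereby on the theorem of de Branges \cite{db68}.
 The other closely related treatments are \cite{ecko18}, where full moment sequences are linked to these fractions by way of Jacobi matrices and the Hamburger Hamiltonians of Kac \cite{ka02}, and \cite{deko17}, where truncated indefinite Stieltjes moment problems are solved by a Schur algorithm that transforms the moment sequence at every step.

 Our aim is to prove Eckhardt's theorem, that is, \cite[Theorems~1.6 and~2.4]{ec20} together with the formulas in \cite[Corollaries~1.7 and~2.5]{ec20}, without these tools.
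 In the first section, we write down all tails of the fraction at once in terms of the error of the best polynomial approximation to the Cauchy kernel.
 One identity for difference quotients yields their properties, and the converse follows from Stieltjes inversion.
 In the second section, the Cauchy--Schwarz inequality takes the place of inverse spectral theory.
 Several ingredients are classical.
 The description of the coefficients by values of orthogonal polynomials at zero is the one in \cite{ecko18, ka02, krla79}, our identity is an elementary instance of the difference quotient identities of de Branges \cite{db68}, and the positivity it gives is the usual derivation of the Weyl disk from Bessel's inequality \cite{ak65}.
 The auxiliary functions in the converse are the diagonal Green's functions of a three-term recursion, and Lemma~\ref{lemGap} has a well-known counterpart for Krein strings \cite{kakr74}.

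\section{Continued fractions and least squares approximation}

 Let $m$ be a Herglotz--Nevanlinna function, so that
 \begin{align}
   m(z)= a + bz + \int_\R \biggl(\frac{1}{\lambda-z} - \frac{\lambda}{1+\lambda^2}\biggr) d\rho(\lambda),\quad z\in\C\backslash\R,
 \end{align}
 with $a\in\R$, $b\geq0$ and a non-negative Borel measure $\rho$ that integrates $(1+\lambda^2)^{-1}$.
 Recall that both $m(\I\eta)/\I\eta$ and $\im m(\I\eta)/\eta$ tend to $b$ as $\eta\rightarrow\infty$, and that $m$ is rational precisely when $\rho$ has finite support.
 Whenever the integrals converge absolutely, we put
 \begin{align}
   s_{-2} & = -b, & s_{-1} & = \int_\R \frac{\lambda\, d\rho(\lambda)}{1+\lambda^2} - a, & s_k & = \int_\R \lambda^k d\rho(\lambda), \quad k\in\N_0.
 \end{align}
 The Hankel determinants $\Delta_{j,k}=\det(s_{j+\mu+\nu})_{\mu,\nu=0}^{k-1}$, with $\Delta_{j,0}=1$, obey Sylvester's identity \cite{ga59}
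 \begin{align}\label{eqnSyl}
   \Delta_{j+1,k}\Delta_{j-1,k} - \Delta_{j+1,k-1}\Delta_{j-1,k+1} = \Delta_{j,k}^2, \quad k\in\N.
 \end{align}

 We are concerned with expansions
 \begin{align}\label{eqnCF}
   m(z) = \dip_0 z +  \omega_0 + \cfrac{1}{-l_{1}z + \cfrac{1}{\dip_1 z + \omega_1 + \cfrac{1}{ \;\ddots\;   + \cfrac{1}{-l_{N} z + \cfrac{1}{m_N(z)}}}}}\,, \quad z\in\C\backslash\R,
 \end{align}
 in which $N\in\N$ and the \emph{tail} $m_N$ is always required to be a Herglotz--Nevanlinna function.
 In other words, $m=m_0$, where
 \begin{align}\label{eqnStep}
   m_n(z) = \dip_n z+\omega_n + \frac{1}{-l_{n+1}z+1/m_{n+1}(z)}, \quad 0\leq n<N.
 \end{align}
 The constants are called \emph{admissible} if $\dip_n\geq0$, $\omega_n\in\R$ and $l_{n+1}>0$ for $0\leq n<N$, and $\dip_n+|\omega_n|>0$ for $1\leq n<N$.
 All $m_n$ are then Herglotz--Nevanlinna functions.

 Assume for the moment that $m$ is not rational and that $\rho$ has moments up to order $2K$, where $K\in\N_0$.
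 Then $\Delta_{0,0},\ldots,\Delta_{0,K+1}$ are positive, and
 \begin{align}\label{eqnP}
   P_k(\lambda) = \frac{1}{\sqrt{\Delta_{0,k}\Delta_{0,k+1}}} \begin{vmatrix} 1 & \lambda & \cdots & \lambda^k \\ s_0 & s_1 & \cdots & s_k \\ \vdots & \vdots & & \vdots \\ s_{k-1} & s_k & \cdots & s_{2k-1} \end{vmatrix}, \quad 0\leq k\leq K,
 \end{align}
 are the usual orthonormal polynomials in $L^2(\R;\rho)$, up to sign.
 For linear combinations $f$ of these polynomials and the Cauchy kernels $r_z(\lambda)=(\lambda-z)^{-1}$ with $z\in\C\backslash\R$, we define
 \begin{align}
   Rf(\lambda) & = \frac{f(\lambda)-f(0)}{\lambda}, & Bf & = -s_{-1}f(0) - \int_\R Rf\, d\rho.
 \end{align}
 Integrating the pointwise equality $gRf-fRg=g(0)Rf-f(0)Rg$ gives the identity on which this section is based:
 \begin{align}\label{eqnKey}
   \int_\R (g\, Rf - f\, Rg)\, d\rho = f(0)\, Bg - g(0)\, Bf.
 \end{align}

 Since $B$ maps $\lambda^j$ to $-s_{j-1}$, we read off from the first row in~\eqref{eqnP} that
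 \begin{align}\label{eqnpq}
   p_k & := P_k(0) = \frac{\Delta_{1,k}}{\sqrt{\Delta_{0,k}\Delta_{0,k+1}}}, & q_k & := BP_k = -\frac{\Delta_{-1,k+1}}{\sqrt{\Delta_{0,k}\Delta_{0,k+1}}}.
 \end{align}
 By~\eqref{eqnSyl} with $j=\pm1$, the sums of their squares telescope to
 \begin{align}\label{eqnSums}
   p_0^2+\dots+p_k^2 & = \frac{\Delta_{2,k}}{\Delta_{0,k+1}}, & b+q_0^2+\dots+q_k^2 & = -\frac{\Delta_{-2,k+2}}{\Delta_{0,k+1}}.
 \end{align}
 We write $w_k=q_k/p_k$ when $p_k\neq0$.

 The error of the best approximation of $r_z$ in $L^2(\R;\rho)$ by polynomials of degree less than $k$, where $0\leq k\leq K+1$, is the function
 \begin{align}
   e_k & = r_z - \sum_{j<k} c_j P_j, & c_j & = \int_\R r_z P_j\, d\rho.
 \end{align}
 Its dependence on $z$ is suppressed in the notation.
 Up to additive constants, the tails of the continued fraction will be among the functions
 \begin{align}
   M_k(z) = \frac{Be_k}{e_k(0)}, \quad z\in\C\backslash\R.
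 \end{align}
 Note that $M_0(z)=m(z)-bz$, because $r_z(0)=-1/z$ and $Rr_z=r_z/z$.

 \begin{lemma}\label{lemRec}
   The functions $M_0,\ldots,M_{K+1}$ are well-defined Herglotz--Nevanlinna functions, and for $0\leq k\leq K$ they satisfy
   \begin{subequations}\label{eqnRec}
   \begin{align}
     \frac{1}{M_k(z)-w_k} & = -p_k^2 z + \frac{1}{M_{k+1}(z)-w_k} && \text{if } p_k\neq0, \label{eqnRecA} \\
     M_k(z) & = q_k^2 z + M_{k+1}(z) && \text{if } p_k=0. \label{eqnRecB}
   \end{align}
   \end{subequations}
   In both cases, the last term is $o(\eta)$ for $z=\I\eta$ and $\eta\rightarrow\infty$.
 \end{lemma}

 \begin{proof}
   The function $Re_k$ differs from $e_k/z$ by a polynomial of degree less than $k$, and such polynomials are orthogonal to $e_k$ and to its complex conjugate $e_k^\ast$.
   Hence~\eqref{eqnKey} with $f=e_k$ and $g=e_k^\ast$ reads
   \begin{align*}
     \biggl(\frac{1}{z}-\frac{1}{z^\ast}\biggr)\|e_k\|^2 = e_k(0)(Be_k)^\ast - e_k(0)^\ast Be_k.
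   \end{align*}
   The norm is positive since $e_k$ is a non-zero rational function and $\rho$ has infinite support.
   Thus $e_k(0)\neq0$ and
   \begin{align}\label{eqnIm}
     \frac{\im M_k(z)}{\im z} = \frac{\|e_k\|^2}{|z e_k(0)|^2}>0.
   \end{align}
   As $M_k$ is analytic with $M_k(z^\ast)=M_k(z)^\ast$, this proves the first claim.

   Now let $k\leq K$.
   In the same way, \eqref{eqnKey} with $f=e_k$ and $g=P_k$ gives $c_k/z=q_ke_k(0)-p_kBe_k$.
   The right-hand side does not change when $e_k$ is replaced with $e_{k+1}=e_k-c_kP_k$, so that
   \begin{align*}
     c_k = z e_j(0)\bigl(q_k-p_kM_j(z)\bigr), \quad j\in\{k,k+1\}.
   \end{align*}
   If $p_k\neq0$, then $c_k\neq0$ by~\eqref{eqnIm} and $1/(M_j-w_k)=-zp_ke_j(0)/c_k$.
   Subtracting these two equations yields~\eqref{eqnRecA}, because $e_k(0)-e_{k+1}(0)=c_kp_k$.
   If $p_k=0$, then $e_{k+1}(0)=e_k(0)$ and $M_k-M_{k+1}=c_kq_k/e_k(0)=q_k^2z$, which is~\eqref{eqnRecB}.

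   Finally, let $z=\I\eta$ with $\eta\rightarrow\infty$.
   Modulo polynomials in $\lambda$ of degree less than $k$, the function $z^{k+1}r_z$ equals $z\lambda^kr_z$, which tends to $-\lambda^k$ in $L^2(\R;\rho)$ by dominated convergence.
   Taking orthogonal projections, we see that $z^{k+1}c_k$ has a non-zero limit whereas $z^{k+1}e_{k+1}$ tends to zero.
   Hence $\|e_{k+1}\|/|c_k|\rightarrow0$.
   Let $F$ be the Herglotz--Nevanlinna function $-1/(M_{k+1}-w_k)$ if $p_k\neq0$, and $M_{k+1}$ if $p_k=0$.
   By~\eqref{eqnIm} and the formula for $c_k$ with $j=k+1$, the quotient $\im F(\I\eta)/\eta$ equals $\|e_{k+1}\|^2/|c_k|^2$ times $p_k^2$ or $q_k^2$, respectively.
   It therefore tends to zero, which means that $F(\I\eta)=o(\eta)$.
 \end{proof}

 The expansion is obtained by concatenating the relations~\eqref{eqnRec}.
 To state it, let $0=\kappa(1)<\dots<\kappa(N)$ be all the indices $k\leq K$ with $\Delta_{1,k}\neq0$.

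 \begin{proposition}\label{propForm}
   Let $m$ be non-rational and let $\rho$ have moments up to order $2K$.
   With $N$ and $\kappa$ as above, \eqref{eqnCF} holds with the admissible constants
   \begin{subequations}\label{eqnConst}
   \begin{align}
     \dip_0 & = -s_{-2}, & \dip_n & = \frac{\Delta_{-2,\kappa(n)+2}}{\Delta_{0,\kappa(n)+1}} -  \frac{\Delta_{-2,\kappa(n+1)+1}}{\Delta_{0,\kappa(n+1)}}, && 1\leq n<N, \\
     \omega_0 & = -s_{-1}, & \omega_n & = \frac{\Delta_{-1,\kappa(n)+1}}{\Delta_{1,\kappa(n)}} - \frac{\Delta_{-1,\kappa(n+1)+1}}{\Delta_{1,\kappa(n+1)}}, && 1\leq n<N, \\
     & & l_n & = \frac{\Delta_{1,\kappa(n)}^2}{\Delta_{0,\kappa(n)}\Delta_{0,\kappa(n)+1}}, && 1\leq n\leq N,
   \end{align}
   \end{subequations}
   and a tail that satisfies $1/m_N(\I\eta)=o(\eta)$ as $\eta\rightarrow\infty$.
   When $\Delta_{1,K}=0$, one has $\kappa(N)=K-1$ and
   \begin{align}\label{eqnLast}
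     \lim_{\eta\rightarrow\infty} \frac{m_N(\I\eta)}{\I\eta} = \frac{\Delta_{-1,K+1}^2}{\Delta_{0,K}\Delta_{0,K+1}}>0.
   \end{align}
 \end{proposition}

 \begin{proof}
   As $RP_{k+1}$ has degree exactly $k$, a third application of~\eqref{eqnKey} shows that
   \begin{align*}
     p_{k+1}q_k-p_kq_{k+1} = \int_\R P_k\, RP_{k+1}\, d\rho \neq0, \quad 0\leq k<K.
   \end{align*}
   Thus $p_{k+1}=0$ forces $p_k\neq0$ and $q_{k+1}\neq0$, while $p_kp_{k+1}\neq0$ forces $w_k\neq w_{k+1}$.
   Consequently, the constants $\dip_0=b$, $\omega_0=w_0$ and
   \begin{align}\label{eqnConstpq}
     \dip_n & = \sum_{\kappa(n)<k<\kappa(n+1)} q_k^2, & \omega_n & = w_{\kappa(n+1)}-w_{\kappa(n)}, & l_n & = p_{\kappa(n)}^2
   \end{align}
   are admissible.
   By~\eqref{eqnpq} and~\eqref{eqnSums}, they are the ones in~\eqref{eqnConst}.
   Put $m_0=m$ and $m_n=M_{\kappa(n)+1}-w_{\kappa(n)}$ for $1\leq n\leq N$.
   From $m=bz+M_0$ and~\eqref{eqnRecB} we get
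   \begin{align*}
     m_n(z) = \dip_n z+\omega_n + \bigl(M_{\kappa(n+1)}(z)-w_{\kappa(n+1)}\bigr), \quad 0\leq n<N,
   \end{align*}
   and~\eqref{eqnRecA} turns this into~\eqref{eqnStep}.
   The last claim of Lemma~\ref{lemRec} with $k=\kappa(N)$ says that $1/m_N(\I\eta)=o(\eta)$.
   If $p_K=0$, then $\kappa(N)=K-1$ and $m_N=q_K^2z+M_{K+1}-w_{K-1}$, so the same claim with $k=K$ gives~\eqref{eqnLast}.
 \end{proof}

 We can now prove the characterization in \cite[Theorem~1.6]{ec20}.

 \begin{theorem}\label{thmCF}
   Let $m$ be a non-rational Herglotz--Nevanlinna function and $K\in\N_0$.
   The measure $\rho$ has moments up to order $2K$ if and only if $m$ has an expansion~\eqref{eqnCF} with admissible constants and tail $m_N(z)=\dip_Nz+\tilde{m}(z)$, where $\dip_N\geq0$, $\tilde{m}$ is a Herglotz--Nevanlinna function and
   \begin{align}\label{eqnCount}
     N-1+\#\{n\in\{1,\ldots,N\}\,|\,\dip_n\neq0\}\geq K.
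   \end{align}
 \end{theorem}

 \begin{proof}
   If the moments exist, we use Proposition~\ref{propForm} and let $\dip_N$ be the limit of $m_N(\I\eta)/\I\eta$.
   Each of the $K+1$ indices $k\leq K$ is either some $\kappa(n)$, or else equals $\kappa(n)+1$ for an $n$ with $\dip_n=q_k^2>0$.
   This gives~\eqref{eqnCount}.

   Conversely, suppose that such an expansion is given.
   With $\alpha_{2n}(z)=\dip_nz+\omega_n$ and $\alpha_{2n+1}(z)=l_{n+1}z$, it states that $m=t_0$ for the non-rational Herglotz--Nevanlinna functions
   \begin{align*}
     t_{2N} & = m_N, & t_j & = \alpha_j-1/t_{j+1}, \quad 0\leq j<2N.
   \end{align*}
   Running the recursion in the opposite direction defines non-constant rational Herglotz--Nevanlinna functions
   \begin{align*}
     h_1 & = \alpha_1, & h_j & = \alpha_j-1/h_{j-1}, \quad 1<j<2N.
   \end{align*}
   By admissibility, $\alpha_j\alpha_{j-1}$ is a non-constant polynomial for $1<j<2N$, so that inductively $h_j/\alpha_j\rightarrow1$ at infinity.
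   Consider the Herglotz--Nevanlinna functions $G_1=-1/t_1=m-\alpha_0$ and $G_{j+1}=-1/(t_{j+1}-1/h_j)$ for $1\leq j<2N$.
   The two recursions show that $G_j=-1/(h_j-1/t_{j+1})$, whence
   \begin{align*}
     G_{j+1} = h_j^2G_j+h_j, \quad 1\leq j<2N.
   \end{align*}
   Let $J=2N$ if $\dip_N>0$ and $J=2N-1$ otherwise.
   Then
   \begin{align}\label{eqnGreen}
     G_J = H^2m+S
   \end{align}
   with real rational functions $S$ and $H=h_1\cdots h_{J-1}$.
   At infinity, $H$ is asymptotic to the polynomial $\alpha_1\cdots\alpha_{J-1}$, whose degree is the left-hand side of~\eqref{eqnCount}.

   Our choice of $J$ ensures that $\im t_J(\I\eta)\geq c\eta$ with $c=\dip_N$ or $c=l_N$, respectively.
   Hence $|G_J(\I\eta)|\leq1/(c\eta)$ for all $\eta>0$, and the measure of $G_J$ is finite.
   By~\eqref{eqnGreen} and Stieltjes inversion, this measure is $H^2d\rho$ away from the poles of $H$ and $S$.
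   (Indeed, $\im G_J(\lambda+\I\varepsilon)$ differs from $H(\lambda)^2\im m(\lambda+\I\varepsilon)$ by $\OO(\varepsilon+\varepsilon|m(\lambda+\I\varepsilon)|)$ there, which is locally bounded and tends to zero almost everywhere as $\varepsilon\downarrow0$.)
   It follows that $\lambda^{2K}$ is integrable with respect to $\rho$.
 \end{proof}

 \begin{corollary}\label{corCFall}
   For non-rational $m$, the measure $\rho$ has moments of every order if and only if there are infinite sequences of admissible constants such that~\eqref{eqnCF} holds with some tail for each $N\in\N$.
   The constants are then given by~\eqref{eqnConst}.
 \end{corollary}

 \begin{proof}
   The constants in Proposition~\ref{propForm} do not depend on $K$, and $N>K/2$ there.
   Together with Theorem~\ref{thmCF}, this proves the equivalence.
   In any such sequence of expansions, $m_n(z)=\dip_nz+\omega_n+\OO(1/\eta)$ for $z=\I\eta$ and $\eta\rightarrow\infty$.
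   Thus $1/m_{n+1}$ stays bounded and the remainder is asymptotic to $-1/(l_{n+1}z)$.
   So $m_n$ determines $\dip_n$, $\omega_n$, $l_{n+1}$ and $m_{n+1}$, and the constants are unique.
 \end{proof}

 \begin{remark}\label{remRat}
   The rational case \cite[Proposition~1.2]{ec20} was not needed, but it results from the same computation.
   Let $m$ have $D\geq1$ poles, take $K=D-1$ and define $P_D$ by~\eqref{eqnP} without the normalizing factor.
   Both $P_D$ and $e_D$ vanish on the support of $\rho$.
   Since $(\lambda-z)e_k(\lambda)$ is a polynomial of degree at most $k$ with value one at $z$, we have $\|e_k\|>0$ for $k<D$ and $e_D=r_zP_D/P_D(z)$.
   If $\Delta_{1,D}\neq0$, then $e_D(0)\neq0$, so~\eqref{eqnRec} remains valid, and~\eqref{eqnKey} with $f=e_D$ and $g=P_D$ gives $M_D=w_D$.
   The fraction ends with $m_N(z)=\dip_Nz+\omega_N$, where the constants are given by~\eqref{eqnConst} with $\kappa(N+1)=D$.
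   If $\Delta_{1,D}=0$, then $p_K\neq0$ and $e_D(0)=0$, so~\eqref{eqnRecA} holds for $k=K$ without its last term.
   The fraction then ends with $-l_Nz$.
 \end{remark}

\section{Generalized indefinite strings with a discrete initial part}

 A generalized indefinite string $(L,\omega,\dip)$ consists of a length $L\in(0,\infty]$, a non-negative locally finite Borel measure $\dip$ on $[0,L)$ and a distribution
 \begin{align}
   \omega(h) = -\int_0^L \Wr(x)h'(x)dx, \quad h\in H^1_{\cc}[0,L),
 \end{align}
 with a real-valued anti-derivative $\Wr\in L^2_{\loc}[0,L)$.
 The test functions are the $H^1$ functions with compact support in $[0,L)$; they need not vanish at zero.

 \begin{definition}
   For $z\in\C\backslash\R$, a Weyl solution of $-\psi''=z\,\omega\psi+z^2\dip\psi$ is a non-zero, locally absolutely continuous function $\psi\in L^2([0,L);\dip)$ with $\psi'\in L^2[0,L)$, tending to zero at $L$ if $L$ is finite, such that
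   \begin{align}\label{eqnDE}
     \psi'(0-)h(0) + \int_0^L \psi'h'\,dx = z\,\omega(\psi h) + z^2\int_{[0,L)} \psi h\, d\dip, \quad h\in H^1_{\cc}[0,L),
   \end{align}
   holds with a constant denoted by $\psi'(0-)$.
 \end{definition}

 From the direct spectral theory in \cite[Lemma~4.2 and Section~5]{ecko16}, we take the facts that define the Weyl--Titchmarsh function.
 A Weyl solution exists, is unique up to a factor and can be normalized by $\psi(0)=1$, as we shall do.
 The Weyl--Titchmarsh function $m(z)=\psi'(0-)/z$ is then a Herglotz--Nevanlinna function, and its measure $\rho$ is called the spectral measure.
 The sign of its imaginary part comes from the energy identity
 \begin{align}\label{eqnEnergy}
   \eta \im m(\I\eta) = \int_0^L |\psi'|^2dx + \eta^2\int_{[0,L)}|\psi|^2d\dip, \quad z=\I\eta,\quad \eta>0.
 \end{align}
 To verify it, take real parts in~\eqref{eqnDE} with $h=\chi\psi^\ast$, where $\chi$ falls linearly from one to zero on $[1/\varepsilon,2/\varepsilon]$ if $L=\infty$ and on $[L-2\varepsilon,L-\varepsilon]$ otherwise.
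 The term containing $\chi'$ disappears as $\varepsilon\downarrow0$ by the Cauchy--Schwarz inequality.

 The first part of the next lemma is known from \cite{ecko16}.
 We include a direct proof to keep the argument independent of canonical systems.

 \begin{lemma}\label{lemGap}
   For every string, $m(\I\eta)/\I\eta\rightarrow\dip(\{0\})$ as $\eta\rightarrow\infty$.
   If, moreover,
   \begin{align}\label{eqnBound}
     |m(\I\eta)-\dip_0\I\eta-\omega_0| \leq \frac{1}{l\eta}, \quad \eta>0,
   \end{align}
   for some $\dip_0\geq0$, $\omega_0\in\R$ and $l>0$, then
   \begin{align}\label{eqnGap}
     l & \leq L, & \omega|_{[0,l)} & = \omega_0\delta_0, & \dip|_{[0,l)} & = \dip_0\delta_0.
   \end{align}
 \end{lemma}

 \begin{proof}
   Let $z=\I\eta$ with $\eta\rightarrow\infty$.
   By~\eqref{eqnEnergy}, we have $\|\psi'\|_{L^2}=\OO(\eta)$, and $\psi$ is bounded in $L^2([0,L);\dip)$.
   The test function $h(x)=\max(1-\eta x,0)$ has $\|h'\|_{L^2}=\eta^{1/2}$, and $\psi=\OO(\eta^{1/2})$ on its support, so that $\|(\psi h)'\|_{L^2}=\OO(\eta)$.
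   Dividing~\eqref{eqnDE} by $z^2$ therefore gives
   \begin{align*}
     \frac{m(z)}{z}-\dip(\{0\}) = \OO\Bigl(\eta^{-1/2}+\|\Wr\|_{L^2(0,1/\eta)}+\dip\bigl((0,1/\eta)\bigr)^{1/2}\Bigr)\rightarrow0.
   \end{align*}

   If~\eqref{eqnBound} holds, then $\dip(\{0\})=\dip_0$, and~\eqref{eqnEnergy} implies
   \begin{align*}
     \int_0^L |\psi'|^2dx + \eta^2\int_{(0,L)}|\psi|^2d\dip \leq \frac{1}{l}.
   \end{align*}
   The Cauchy--Schwarz inequality yields the bound $|\psi(x)|\geq1-\sqrt{x/l}$, which does not depend on $\eta$.
   It rules out $L<l$, and letting $\eta\rightarrow\infty$ in the last display shows that $\dip$ vanishes on $(0,l)$.
   Furthermore, if $h$ is a test function with support in $[0,l)$, then so is $h/\psi$, and $(h/\psi)'$ is bounded in $L^2$ uniformly in $\eta$.
   Inserting it into~\eqref{eqnDE}, we obtain
   \[
     \omega(h) = \bigl(m(z)-\dip_0z\bigr)h(0) + \frac{1}{z}\int_0^L \psi'\,(h/\psi)'\,dx \rightarrow \omega_0h(0). \qedhere
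   \]
 \end{proof}

 This allows us to match the steps of the fraction with pieces of the string.
 Given admissible constants, we write $x_0=0$ and $x_n=l_1+\dots+l_n$.

 \begin{proposition}\label{propPeel}
   A non-rational Weyl--Titchmarsh function $m$ has the expansion~\eqref{eqnCF} with given admissible constants and some tail $m_N$ if and only if
   \begin{align}\label{eqnString}
     x_N & < L, & \omega|_{[0,x_N)} & = \sum_{n=0}^{N-1}\omega_n\delta_{x_n}, & \dip|_{[0,x_N)} & = \sum_{n=0}^{N-1}\dip_n\delta_{x_n}.
   \end{align}
   If so, then $m_N(\I\eta)/\I\eta\rightarrow\dip(\{x_N\})$ as $\eta\rightarrow\infty$.
 \end{proposition}

 \begin{proof}
   Put $l=l_1$ and $g(z)=m(z)-\dip_0z-\omega_0$.
   Either condition implies~\eqref{eqnGap}.
   For the expansion, this follows from Lemma~\ref{lemGap}, since $\im(-1/g(\I\eta))\geq l\eta$ by~\eqref{eqnStep}.
   Test functions supported in $[0,l)$ then show that $\psi(x)=1+zg(z)x$ on $[0,l)$.
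   In particular $l<L$, as otherwise $g(z)=-1/(lz)$ would be rational.

   Now consider the string of length $L-l$ with anti-derivative $\Wr(l+\cdot\,)-\omega_0$ and measure $\dip(l+\cdot\,)$.
   Evaluating the contribution of $[0,l)$ to~\eqref{eqnDE}, we find that $\psi(l+\cdot\,)$ satisfies~\eqref{eqnDE} for this string with the constant $zg(z)$ in place of $\psi'(0-)$.
   It is a Weyl solution, because $zg(z)$ and $\psi(l)=1+lzg(z)$ cannot both vanish.
   The Weyl--Titchmarsh function of the shorter string is thus $g/(1+lzg)$, which is precisely the function $m_1$ determined by~\eqref{eqnStep} with $n=0$.
   The equivalence follows by induction on $N$, and the last claim by applying Lemma~\ref{lemGap} to the string that remains after $N$ steps.
 \end{proof}

 We arrive at \cite[Theorem~2.4 and Corollary~2.5]{ec20}.

 \begin{theorem}\label{thmString}
   Let $(L,\omega,\dip)$ be a generalized indefinite string with non-rational Weyl--Titchmarsh function and let $K\in\N_0$.
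   The spectral measure has moments up to order $2K$ if and only if~\eqref{eqnString} holds for some $N\in\N$ and admissible constants that satisfy~\eqref{eqnCount} with $\dip_N=\dip(\{x_N\})$.

   If so, one may take $N$ and $\kappa$ as in Proposition~\ref{propForm}, the weights from~\eqref{eqnConst} and
   \begin{align}\label{eqnPos}
     x_n = \frac{\Delta_{2,\kappa(n)}}{\Delta_{0,\kappa(n)+1}}, \quad 1\leq n\leq N.
   \end{align}
   When $\Delta_{1,K}=0$, one has $\kappa(N)=K-1$, and $\dip(\{x_N\})$ is the positive number in~\eqref{eqnLast}.
 \end{theorem}

 \begin{proof}
   The constant $\dip_N$ in Theorem~\ref{thmCF} can always be increased to the limit of $m_N(\I\eta)/\I\eta$, which preserves~\eqref{eqnCount}.
   Proposition~\ref{propPeel} thus translates Theorem~\ref{thmCF} and Proposition~\ref{propForm} into the present claims.
   Formula~\eqref{eqnPos} is the first sum in~\eqref{eqnSums}, since $x_n=p_0^2+\dots+p_{\kappa(n)}^2$ by~\eqref{eqnConstpq}.
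 \end{proof}

 Letting $K$ grow, we recover \cite[Corollaries~2.7 and~2.8]{ec20} as well.
 The last assertion below uses one more fact from direct spectral theory, namely $\rho(\{0\})=1/L$; see \cite[Section~5]{ecko16}.

 \begin{corollary}
   For a string with non-rational Weyl--Titchmarsh function, the spectral measure has moments of every order if and only if there are infinite sequences of admissible constants such that $L_d=\sup_{n}x_n\leq L$ and
   \begin{align}
     \omega|_{[0,L_d)} & = \sum_{n=0}^{\infty}\omega_n\delta_{x_n}, & \dip|_{[0,L_d)} & = \sum_{n=0}^{\infty}\dip_n\delta_{x_n}.
   \end{align}
   The weights and positions are then given by~\eqref{eqnConst} and~\eqref{eqnPos}, and $L_d=L$ holds if and only if
   \begin{align}
     \rho(\{0\}) = \lim_{k\rightarrow\infty}\frac{\Delta_{0,k+1}}{\Delta_{2,k}}.
   \end{align}
 \end{corollary}

 \begin{proof}
   Combine Corollary~\ref{corCFall} with Proposition~\ref{propPeel}.
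   By~\eqref{eqnSums} and~\eqref{eqnPos}, the sequence $\Delta_{2,k}/\Delta_{0,k+1}$ is non-decreasing with limit $L_d$, which gives the last assertion.
 \end{proof}

\begin{thebibliography}{99}

\bibitem{ak65}
N.\ I.\ Akhiezer, {\em The classical moment problem and some related questions in analysis}, Oliver and Boyd, Edinburgh, 1965.

\bibitem{db68}
L.\ de Branges, {\em Hilbert spaces of entire functions}, Prentice-Hall, Englewood Cliffs, 1968.

\bibitem{deko17}
V.\ Derkach and I.\ Kovalyov, {\em The Schur algorithm for indefinite Stieltjes moment problem}, Math.\ Nachr.\ {\bf 290} (2017), 1637--1662; arXiv:1606.03371.

\bibitem{ec20}
J.\ Eckhardt, {\em Continued fraction expansions of Herglotz--Nevanlinna functions and generalized indefinite strings of Stieltjes type}, arXiv:2003.11653.

\bibitem{ecko16}
J.\ Eckhardt and A.\ Kostenko, {\em The inverse spectral problem for indefinite strings}, Invent.\ Math.\ {\bf 204} (2016), 939--977; arXiv:1409.0139.

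\bibitem{ecko18}
J.\ Eckhardt and A.\ Kostenko, {\em The classical moment problem and generalized indefinite strings}, Integral Equations Operator Theory {\bf 90} (2018); arXiv:1707.08394.

\bibitem{ga59}
F.\ R.\ Gantmacher, {\em The theory of matrices}, Vol.~1, Chelsea, New York, 1959.

\bibitem{ka02}
I.\ S.\ Kac, {\em Inclusion of Hamburger's power moment problem in the spectral theory of canonical systems}, J.\ Math.\ Sci.\ (New York) {\bf 110} (2002), 2991--3004.

\bibitem{kakr74}
I.\ S.\ Kac and M.\ G.\ Krein, {\em On the spectral functions of the string}, Amer.\ Math.\ Soc.\ Transl.\ Ser.~2 {\bf 103} (1974), 19--102.

\bibitem{krla79}
M.\ G.\ Krein and H.\ Langer, {\em On some extension problems which are closely connected with the theory of Hermitian operators in a space $\Pi_\kappa$. III. Indefinite analogues of the Hamburger and Stieltjes moment problems}, Part~I, Beitr\"age Anal.\ {\bf 14} (1979), 25--40; Part~II, {\bf 15} (1980), 27--45.

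\bibitem{st94}
T.-J.\ Stieltjes, {\em Recherches sur les fractions continues}, Ann.\ Fac.\ Sci.\ Toulouse {\bf 8} (1894), J1--J122.

\end{thebibliography}

\end{document}
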